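# Tight Competitive Ratios of Online Algorithms for Conic Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adwords, matching with concave returns, and online experiment design all ask for the online maximization of a nondecreasing concave function on a cone. For objectives with diminishing returns, Eghbali and Fazel proved the competitive ratio $1/(1-\alpha)$, where $\alpha\in[-1,0]$ measures the departure from linearity. Patton later proved $1-1/e$ on the positive orthant. We show that the optimal ratio is exactly $1+\alpha e^{\alpha}$. The greedy algorithm with an explicit smoothing attains it on every proper cone. We then drop diminishing returns and characterize, for every nondecreasing concave objective, the optimal ratio over sums of copies of that objective. It is attained by a greedy algorithm whose smoothing depends on the past. In contrast, the best bound given by a fixed smoothing can be strictly suboptimal, already in two variables. Finally, for A-optimal design, which lacks diminishing returns, the optimal ratio is $\Theta(n^{-1/2})$.

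## 1 Introduction

Let $K\subset\mathbb R^n$ be a proper cone. Call $\psi:K\to\mathbb R$ *admissible* if it is concave, upper semi-continuous, nondecreasing with respect to $K$, and $\psi(0)=0$. For admissible $\psi\not\equiv0$ we study

$$
\text{maximize}\quad\psi\Big(\sum_{t=1}^m A_tx_t\Big)\qquad\text{subject to}\quad x_t\in F_t,\quad t\in[m].\tag{1}
$$

Each $F_t$ is a nonempty compact convex set with $A_tF_t\subset K$. The pairs $(A_t,F_t)$ arrive one at a time, and $x_t$ must be fixed before the next arrival. An algorithm has competitive ratio $c$ if its expected value on every instance is at least $c$ times the offline optimum $P^\star$. Let $\operatorname{cr}(\psi)$ be the supremum of the ratios of randomized algorithms.

For fractional matching and adwords the optimal ratio is $1-1/e$ [7, 10]. Devanur and Jain [3] found the optimal ratio for sums of copies of a concave function of one variable. Eghbali and Fazel [4] treated general cones. Under diminishing returns they proved the ratio $1/(1-\bar\alpha_\psi)\ge1/2$, with $\bar\alpha_\psi$ as in (3) below. They also showed that, for separable $\psi$, optimizing over smoothings of $\psi$ recovers the ratio of [3]. Patton [11] obtained $1-1/e$ for all objectives with diminishing returns on the orthant, and asked whether special objectives allow more. Kesselheim, Molinaro, Patton and Singla [8] derived the same constant from a martingale inequality.

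Section 2 determines the optimal dependence on $\bar\alpha_\psi$ over its whole range (Theorem 1). It also shows that no dimension-free ratio is possible for concave trace functions in general (Theorem 2). Section 3 extends the function-by-function result of [3] to every admissible $\psi$ on every proper cone (Theorem 3). It then shows that the smoothing design method of [4] does not always reach this optimum (Theorem 4).

**Notation.** We write $u\le_Kv$ when $v-u\in K$. For $u,v\in K$, the directional derivative is
$$\psi'(u;v)=\lim_{\lambda\downarrow0}\frac{\psi(u+\lambda v)-\psi(u)}{\lambda}\in[0,\infty].$$
The superdifferential is $\partial\psi$. The sum of $N$ copies of $\psi$ is the function $\psi^{\oplus N}(u_1,\dots,u_N)=\sum_i\psi(u_i)$ on $K^N$. We put $D_t=A_tF_t$ and regard an algorithm as choosing $d_t\in D_t$, with $u_t=d_1+\dots+d_t$ and $u_0=0$.

### 1.1 Two greedy algorithms

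The algorithms of [4] act on an admissible function $\Phi$, called a *smoothing* of $\psi$.

> **Algorithm 1 (sequential).** Take $y_t\in\partial\Phi(u_{t-1})$ and choose $d_t\in\arg\max_{d\in D_t}\langle y_t,d\rangle$.
>
> **Algorithm 2 (simultaneous).** Choose $d_t\in\arg\max_{d\in D_t}\Phi(u_{t-1}+d)$.

Let $P_{\rm seq}$ and $P_{\rm sim}$ be the resulting values of $\psi(u_m)$. Statements about Algorithm 1 presume that the supergradients $y_1,\dots,y_{m+1}$ exist. The bounds in [4] are stated against the dual optimum, which equals $P^\star$ because the sets $F_t$ are compact.

## 2 Competitive ratio bounds and examples for $\psi$

We use the following form of diminishing returns.

**Assumption 1.** For all $u,v,d\in K$ with $v\le_Ku$,
$$\psi(u+d)-\psi(u)\le\psi(v+d)-\psi(v).$$

The assumption in [4] is that supergradients reverse the order, and it implies this one. Indeed, it gives $\psi'(u;d)\le\psi'(v;d)$ at interior points. One integrates along $d$ and reaches the boundary by continuity along segments.

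Under Assumption 1, $\psi'(u;d)$ is nonincreasing in $u$ and subadditive in $d$.

The next lemma is the smoothing bound of [4], written without conjugates. Appendix A proves it in this form.

**Lemma 1.** *Let $\Phi$ be admissible and satisfy Assumption 1. Suppose that*
$$
\Phi(u)+\psi(v)-\Phi'(u;v)\le\beta\,\psi(u)\qquad\text{for all }u,v\in K.\tag{2}
$$
*Then $\beta P_{\rm sim}\ge P^\star$ and $\beta P_{\rm seq}\ge P^\star+\sum_t\langle d_t,y_{t+1}-y_t\rangle$.*

### 2.1 The optimal ratio under diminishing returns

As in [4], define
$$
\bar\alpha_\psi=\inf_{u:\ \psi(u)>0}\frac{\psi'(u;u)}{\psi(u)}-1\in[-1,0].\tag{3}
$$
For $\alpha\in[-1,0]$, put $p=1+\alpha$ and $q=-\alpha$, and set
$$
\Phi_\alpha(u)=\frac{1}{e-qe^p}\Big(p^2e^p\,\psi(u/p)+\int_p^1te^t\,\psi(u/t)\,dt\Big).\tag{4}
$$
The first term is omitted when $p=0$. In that case (4) is Patton's function [11], and the idea of averaging $\psi$ along rays is his.

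**Theorem 1.** *Let $\alpha\in[-1,0]$.*

*(a) Let $\psi$ be admissible on a proper cone and satisfy Assumption 1, with $\bar\alpha_\psi\ge\alpha$. With the smoothing $\Phi_\alpha$,*
$$
P_{\rm sim}\ge(1+\alpha e^\alpha)P^\star,\qquad 
P_{\rm seq}\ge(1+\alpha e^\alpha)\Big(P^\star+\sum_t\langle d_t,y_{t+1}-y_t\rangle\Big).
$$

*(b) For every $\varepsilon>0$, some such $\psi$ on a positive orthant has $\operatorname{cr}(\psi)\le1+\alpha e^\alpha+\varepsilon$.*

The constant exceeds $1/(1-\alpha)$ for all $\alpha<0$, since $e^q>1+q$. It exceeds $1-1/e$ for all $\alpha>-1$. At $\alpha=-1/2$ it is about $0.697$, compared with $0.667$ from [4] and $0.632$ from [11].

**Proof of (a).** Let $Z=e-qe^p$. Let $\mu$ be the probability measure with density $e^t/Z$ on $(p,1]$ and an atom of mass $pe^p/Z$ at $p$. Then
$$\Phi_\alpha(u)=\int t\,\psi(u/t)\,d\mu(t).$$
Each integrand is admissible, satisfies Assumption 1, and is at most $\psi(u)$. Hence $\Phi_\alpha$ satisfies Assumption 1 and is admissible, with upper semi-continuity following from Fatou's lemma. By monotone convergence,
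$$\Phi_\alpha'(u;v)=\int\psi'(u/t;v)\,d\mu(t).$$

Fix $u,v\in K$ and let $g(t)=t\psi(u/t)$. This function is concave and nonnegative on $(0,\infty)$. By (3), its left derivative satisfies
$$
g'(t)=\psi(u/t)-\psi'(u/t;u/t)\le q\,g(t)/t.\tag{5}
$$
For $0<\lambda<t$, concavity of $\psi$ gives
$$t\,\psi\big((u+\lambda v)/t\big)\ge\lambda\psi(v)+g(t-\lambda).$$
Subtract $g(t)$, divide by $\lambda$, and let $\lambda\downarrow0$. This yields $\psi'(u/t;v)\ge\psi(v)-g'(t)$, so
$$
\Phi_\alpha(u)+\psi(v)-\Phi_\alpha'(u;v)\le\int(g+g')\,d\mu.
$$
The density contributes $(e\,g(1)-e^pg(p))/Z$ to the right side, where $g(0)$ means $g(0+)\ge0$. When $p>0$, (5) shows that the atom contributes at most $pe^p(1+q/p)g(p)/Z=e^pg(p)/Z$. The total is at most $e\,\psi(u)/Z$.

Thus (2) holds with $1/\beta=Z/e=1-qe^{-q}$, and Lemma 1 applies. $\square$

### 2.2 Hard examples on the positive orthant

A *process* consists of a finite probability space, a filtration $\mathcal F_1\subset\dots\subset\mathcal F_k$, and random vectors $v_1,\dots,v_k\in K$, which need not be adapted. Put
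$$
V=\sum_jv_j,\qquad U=\sum_j\mathbb E[v_j\mid\mathcal F_j],\qquad
\rho(\psi)=\inf\frac{\mathbb E\,\psi(U)}{\mathbb E\,\psi(V)}.\tag{6}
$$
The infimum is over all processes with $\mathbb E\psi(V)>0$. The next lemma turns any process into a hard instance. It does not use Assumption 1.

**Lemma 2.** *Every admissible $\psi$ satisfies $\inf_N\operatorname{cr}(\psi^{\oplus N})\le\rho(\psi)$.*

**Proof.** Fix a process whose outcomes all have positive probability. Since $\psi$ is upper semi-continuous, we can make these probabilities rational while increasing the ratio in (6) by arbitrarily little. After splitting outcomes, the sample space $\Omega$ consists of $N$ equally likely points.

Draw a uniformly random bijection $\pi:\Omega\to[N]$. At time $t$ offer
$$
D_t=\Big\{(x_i)\in K^N:\ \sum_{\omega\in C}x_{\pi(\omega)}=\sum_{\omega\in C}v_t(\omega)\ \text{ for every atom $C$ of }\mathcal F_t\Big\}.
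$$
This set is convex, and it is compact because $K$ is closed and pointed. The offline choice $x_{\pi(\omega)}=v_t(\omega)$ has total value $N\,\mathbb E\psi(V)$.

Let $(x_{t,i})_i$ be an online algorithm's choice at time $t$. The sets $D_1,\dots,D_t$ depend on $\pi$ only through the images $\pi(C)$ of the atoms of $\mathcal F_t$. Condition on these images and on the algorithm's random bits. For $\omega\in C$, the index $\pi(\omega)$ is then uniform on $\pi(C)$. Hence $x_{t,\pi(\omega)}$ has expectation $\mathbb E[v_t\mid\mathcal F_t](\omega)$.

By Jensen's inequality, the algorithm's expected value is at most $\sum_\omega\psi(U(\omega))=N\,\mathbb E\psi(U)$. $\square$

**Proof of Theorem 1(b).** The case $\alpha=0$ is trivial, and the case $\alpha=-1$ follows by letting $\alpha\downarrow-1$. So assume $0<p<1$.

Sums of copies preserve Assumption 1 and the bound $\bar\alpha_\psi\ge\alpha$. By Lemma 2, it is enough to find such a $\psi$ with $\rho(\psi)\le1-qe^{-q}+\varepsilon/2$.

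Let $a(r)=\min(e^{r/p},1)$ and $\delta>0$. For $u\in\mathbb R^n_+$ define
$$
f_u(s)=\sum_{j=1}^na(j\delta-s)\,u_j,\qquad\psi(u)=\int_{-\infty}^\infty e^s\min(f_u(s),1)\,ds.
$$
The integral converges because $p<1$. The function $\psi$ is a positive combination of capped nonnegative linear forms. It is therefore admissible and satisfies Assumption 1, also in the supergradient form of [4].

We first check that $\bar\alpha_\psi\ge\alpha$. We have
$$
\psi'(u;u)=\int_{\{f_u<1\}}e^sf_u(s)\,ds,\qquad \psi(u)-\psi'(u;u)=\int_{\{f_u\ge1\}}e^s\,ds.
$$
The function $f_u$ is continuous and nonincreasing, tends to $0$, and satisfies $f_u(s+r)\ge e^{-r/p}f_u(s)$ for $r\ge0$. If $\{f_u\ge1\}$ is nonempty, it equals $(-\infty,s_0]$ with $f_u(s_0)=1$. The second integral is then $e^{s_0}$, and the first is at least $e^{s_0}p/q$. So $\psi'(u;u)\ge p\,\psi(u)$ in all cases.

Next let $\bar a(r)=\int_{-\infty}^ra$. It equals $pe^{r/p}$ for $r\le0$ and $p+r$ for $r\ge0$. Direct integration gives
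$$
\int_{\mathbb R}e^{-r}a(r)\,dr=\frac1q,\qquad 
I:=\int_{\mathbb R}e^{-r}\min(\bar a(r),1)\,dr=\frac{p^2}{q}+p+1-e^{-q}=\frac1q-e^{-q}.
$$

The process is a version of the upper triangular instance of [7]. Let $\theta=1-e^{-\delta}\le\delta$. Let $J\in[n+1]$ satisfy $\Pr(J=j)=\theta e^{-(j-1)\delta}$ for $j\le n$, so that $\Pr(J=n+1)=e^{-n\delta}$. For $j\le n$, let $\mathcal F_j$ be generated by $\min(J,j)$, and let $v_j=\mathbf 1\{J=j\}\,e_j$, where $e_j$ is the $j$th unit vector. Then
$$U=\theta\,(e_1+\dots+e_{\min(J,n)}).$$

Since $\psi(e_j)=e^{j\delta}/q$, we get $\mathbb E\psi(V)=n\theta e^\delta/q$. Since $a$ is nondecreasing,
$$\theta\sum_{i\le j}a(i\delta-s)\le\bar a\big((j+1)\delta-s\big).$$
Hence $\psi(U)\le e^{(j+1)\delta}I$ when $\min(J,n)=j$, and $\mathbb E\psi(U)\le(n\theta e^{2\delta}+e^\delta)I$. Therefore
$$
\rho(\psi)\le(1-qe^{-q})\Big(e^\delta+\frac1{n\theta}\Big).
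$$
Take $\delta$ small and then $n$ large. $\square$

### 2.3 An example on the positive semidefinite cone

Theorem 1 covers $\log\det(I+X)$ and $\operatorname{tr}X^p$ on $S^n_+$. The A-optimal design criterion is also a concave trace function, but for $n\ge 2$ it violates Assumption 1. Its optimal ratio tends to zero.

**Theorem 2.** *For $\psi(X)=n-\operatorname{tr}(I+X)^{-1}$ on $S^n_+$, we have $\operatorname{cr}(\psi)=\Theta(n^{-1/2})$.*

The proof is in Appendix A.

## 3 Optimal smoothing for general $\psi$

### 3.1 Smoothing that depends on the past

We now assume only that $\psi$ is admissible. Let $S_t=D_1+\dots+D_t$, with $S_0=\{0\}$. For a process $\mathcal P$ with sums $U,V$ as in (6), define
$$
L_t(u,\mathcal P)=\mathbb E\Big[\psi(u+U)-\rho(\psi)\max_{s\in S_t}\psi(s+V)\Big],\qquad
\Phi_t(u)=\inf_{\mathcal P}L_t(u,\mathcal P).
$$
The function $\Phi_t$ is concave and upper semi-continuous, and it is known at time $t$.

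> **Algorithm 3.** Choose $d_t\in\arg\max_{d\in D_t}\Phi_t(u_{t-1}+d)$.

**Theorem 3.** *For every admissible $\psi$ on a proper cone, Algorithm 3 has competitive ratio at least $\rho(\psi)$, and*
$$
\inf_N\operatorname{cr}(\psi^{\oplus N})=\rho(\psi).
$$

**Proof.** We use Fan's minimax theorem [6] in the following form. Let $L(d,\mathcal P)$ be real-valued, and concave and upper semi-continuous in $d$ on a compact convex set. Suppose every convex combination of two functions $L(\cdot,\mathcal P)$ is again of that form. Then $\max_d\inf_{\mathcal P}L=\inf_{\mathcal P}\max_dL$.

Two processes can be mixed by padding them with zeros and tossing a coin that is revealed in $\mathcal F_1$. The theorem therefore gives
$$
\Phi_t(u_t)=\inf_{\mathcal P}\max_{d\in D_t}L_t(u_{t-1}+d,\mathcal P).\tag{7}
$$

Fix $\mathcal P$. For each outcome, write a maximizer of $\psi(s+V)$ over $S_t$ as $s'+v_0$, with $s'\in S_{t-1}$ and $v_0\in D_t$. Put $d=\mathbb Ev_0\in D_t$. Form a process $\mathcal P'$ by prepending the step $v_0$ with the trivial $\sigma$-field. Its sums are $U'=d+U$ and $V'=v_0+V$, and
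$$
\max_{s\in S_t}\psi(s+V)=\psi(s'+V')\le\max_{s\in S_{t-1}}\psi(s+V').
$$
Hence
$$L_t(u_{t-1}+d,\mathcal P)\ge L_{t-1}(u_{t-1},\mathcal P')\ge\Phi_{t-1}(u_{t-1}).$$
By (7), $\Phi_t(u_t)\ge\Phi_{t-1}(u_{t-1})$.

The definition of $\rho$ gives $\Phi_0(0)\ge0$. Taking the zero process at time $m$, we obtain
$$\psi(u_m)-\rho(\psi)P^\star\ge\Phi_m(u_m)\ge0.$$

Finally, each block of a process in $K^N$ is a process in $K$. Thus $\operatorname{cr}(\psi^{\oplus N})\ge\rho(\psi^{\oplus N})\ge\rho(\psi)$. Lemma 2 gives the reverse inequality for the infimum. $\square$

Consequently, for any class of objectives closed under sums of copies, the optimal ratio is the infimum of $\rho$ over the class.

### 3.2 Limits of a fixed smoothing

Let $\beta_S(\psi)$ be the infimum of $\beta$ such that (2) holds for some admissible $\Phi$ satisfying Assumption 1. This is the design problem of [4], without the restriction to separable functions.

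Lemma 1 applied to $\Phi^{\oplus N}$, together with Lemma 2, gives $1/\beta_S(\psi)\le\rho(\psi)$. For the one-variable functions treated in [3], equality holds [3, 4]. Theorem 1 shows that the two sides have the same worst case for each $\alpha$. One might therefore expect equality for all objectives with diminishing returns, but this is false.

**Theorem 4.** *There is a continuously differentiable admissible $\psi$ on $\mathbb R^2_+$ that satisfies Assumption 1 and has $1/\beta_S(\psi)<\rho(\psi)$.*

The proof is in Appendix B. It improves on every fixed smoothing by using prices that remember which coordinate was the last to cross a threshold.

## 4 Discussion and related work

**Online allocation.** At $\alpha=-1$, Theorem 1(a) carries Patton's theorem [11] over to general cones. For $\alpha>-1$ it answers his question about larger ratios, with the best possible constant. The smoothing (4) evaluates $\psi$ only along the ray through $u$. It therefore also applies in his model, where the objective is revealed gradually, provided $\alpha$ is known.

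Banerjee, Deo-Campo Vuong and Kleinberg [1] obtain exact minimax ratios for symmetric objectives when the arriving sets are simplices or polymatroid base polytopes. Eghbali, Saunderson and Fazel [5] design smoothings for trace functions under a scalar budget. Their guarantee for A-optimal design depends on a bound on the largest eigenvalue. Theorem 2 concerns (1) without such a bound or a budget.

**Minimax methods and online learning.** Comparisons between $U$ and $V$ in (6) are classical [2]. Their use for online allocation, by playing the conditional expectation of the offline optimum, is due to [8]. The existence of an algorithm with ratio $\rho(\psi)$ essentially follows from that framework. Theorem 3 adds the matching impossibility result and a deterministic greedy algorithm. The functions $\Phi_t$ are analogous to the relaxations of Rakhlin, Shamir and Sridharan [12].

**Scope.** As in [3], optimality in Theorem 3 refers to sums of copies, and a single copy can be easier. We do not give an efficient way to compute $\rho(\psi)$ or $\Phi_t$. Theorem 4 concerns the bound optimized by the design problem. We do not treat non-monotone objectives.

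## References

[1] S. Banerjee, R. N. Deo-Campo Vuong, and R. Kleinberg. Majorization minimax optimality: A new analysis paradigm for online resource allocation. arXiv:2612.04735, 2026.

[2] D. L. Burkholder. Distribution function inequalities for martingales. *Ann. Probab.* 1, 1973.

[3] N. R. Devanur and K. Jain. Online matching with concave returns. *STOC*, 2012.

[4] R. Eghbali and M. Fazel. Worst case competitive analysis of online algorithms for conic optimization. arXiv:1611.00507, 2016.

[5] R. Eghbali, J. Saunderson, and M. Fazel. Competitive online algorithms for resource allocation over the positive semidefinite cone. arXiv:1802.01312, 2018.

[6] K. Fan. Minimax theorems. *Proc. Natl. Acad. Sci. USA* 39, 1953.

[7] R. M. Karp, U. V. Vazirani, and V. V. Vazirani. An optimal algorithm for on-line bipartite matching. *STOC*, 1990.

[8] T. Kesselheim, M. Molinaro, K. Patton, and S. Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.

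[9] J. Kiefer and J. Wolfowitz. The equivalence of two extremum problems. *Canad. J. Math.* 12, 1960.

[10] A. Mehta, A. Saberi, U. Vazirani, and V. Vazirani. AdWords and generalized online matching. *J. ACM* 54, 2007.

[11] K. Patton. Online allocation with concave, diminishing-returns objectives. *SODA*, 2026. arXiv:2510.11266.

[12] A. Rakhlin, O. Shamir, and K. Sridharan. Relax and randomize: From value to algorithms. *NIPS*, 2012.

## Appendix

### A Proofs

**Proof of Lemma 1.** Let $u=u_m$, and let $v=\sum_tv_t$ with $v_t\in D_t$ be an offline optimum. For Algorithm 2 and $\lambda\in(0,1]$,
$$
\begin{aligned}
\Phi(u+\lambda v_t)-\Phi(u)&\le\Phi(u_t-\lambda d_t+\lambda v_t)-\Phi(u_t-\lambda d_t)\\
&\le\Phi(u_t)-\Phi(u_t-\lambda d_t)\\
&\le\lambda\big(\Phi(u_t)-\Phi(u_{t-1})\big).
\end{aligned}
$$
The three steps use Assumption 1, the optimality of $d_t$, and concavity. Divide by $\lambda$, let $\lambda\downarrow0$, and sum over $t$. Subadditivity gives $\Phi'(u;v)\le\Phi(u)$, and (2) then gives $\psi(v)\le\beta\psi(u)$.

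For Algorithm 1,
$$
\Phi'(u;v_t)\le\Phi'(u_{t-1};v_t)\le\langle y_t,v_t\rangle\le\langle y_t,d_t\rangle
\le\Phi(u_t)-\Phi(u_{t-1})+\langle y_t-y_{t+1},d_t\rangle.
$$
Sum over $t$ and apply (2) in the same way. $\square$

**Proof of Theorem 2.** Let $\varphi(X)=\sum_i\min(\lambda_i(X),1)$. Then $\psi\le\varphi\le2\psi$, and
$$
\varphi(X)=\min_P\big[\operatorname{rank}P+\operatorname{tr}((I-P)X)\big],\tag{8}
$$
where $P$ ranges over orthogonal projections. In particular, $\varphi(X+R)\le\varphi(X)+\operatorname{tr}R$ for $R\succeq0$.

*An algorithm.* Simulate Algorithm 2 with $\Phi=\psi$. Denote its choices by $g_t$ and their partial sums by $G_t$. With $Y_t=\nabla\psi(G_t)=(I+G_t)^{-2}$, optimality and concavity give
$$\langle Y_t,d\rangle\le\langle Y_t,g_t\rangle\le\psi(G_t)-\psi(G_{t-1})\qquad\text{for all }d\in D_t.$$
Let $P_t$ project onto the eigenvectors of $G_t$ with eigenvalue at least $1$. Put $Q_t=I-P_t$, so that $Q_t\preceq4Y_t$. Then
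$$
\sum_t\max_{d\in D_t}\operatorname{tr}(Q_td)\le4\psi(G_m),\qquad r:=\max_t\operatorname{rank}P_t\le2\psi(G_m).\tag{9}
$$

Choose $g_t'\in D_t$ to maximize the determinant of $P_tdP_t$, restricted to the span of the ranges of all these matrices. This is a D-optimal design [9]. If $X^*$ is the maximizer and $X$ is any competitor, first-order optimality gives $\operatorname{tr}((X^*)^{-1}X)\le r$ on that span. Hence
$$P_tdP_t\preceq r\,P_tg'_tP_t\qquad\text{for all }d\in D_t.$$

The algorithm plays $(g_t+g_t')/2$. Let $b$ be its final value and let $G'=\sum_tg'_t$. By monotonicity and concavity, $\psi(G_m)\le2b$ and $\psi(G')\le2b$. In particular $r\le4b$.

Let $v_t\in D_t$ be the offline choices. We apply twice the inequality $(B+C)X(B+C)^T\preceq2BXB^T+2CXC^T$, valid for $X\succeq0$:
$$
v_t\preceq2P_tv_tP_t+2Q_tv_tQ_t\preceq4r\,g'_t+4r\,Q_tg'_tQ_t+2Q_tv_tQ_t.
$$
Summing and using (9),
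$$
P^\star\le4r\,\varphi(G')+(4r+2)\cdot8b\le48rb+16b\le192b^2+16b.
$$
Also $P^\star\le n$. Considering the cases $b\ge\sqrt n$ and $b<\sqrt n$ gives $P^\star\le208\sqrt n\,b$.

*A hard instance.* Let $N$ be the largest integer with $N+N^2\le n$. We may assume $N\ge2$. Put $m=N^2$ and take orthonormal vectors $\xi_{1,1},\dots,\xi_{1,N},f_1,\dots,f_m$. Draw $j_1,\dots,j_m$ independently and uniformly from $[N]$. At time $t$ offer $D_t=\operatorname{conv}\{\xi_{t,j}\xi_{t,j}^T:j\in[N]\}$, and then set
$$
\xi_{t+1,j}=2\big(\xi_{t,j}+\mathbf 1\{j=j_t\}f_t\big).
$$

Let $P$ project onto the span of the $N$ final vectors $\xi_{m+1,j}$. We have
$$\xi_{t,j}=2^{t-m-1}\xi_{m+1,j}-\sum_{s\ge t}2^{t-s}\mathbf 1\{j_s=j\}f_s,$$
and therefore
$$
\|(I-P)\xi_{t,j}\|^2\le\sum_{s\ge t}4^{t-s}\mathbf 1\{j_s=j\}.
$$
An online choice at time $t$ is independent of $(j_s)_{s\ge t}$. By (8), every online algorithm has expected value at most $N+4m/(3N)=7N/3$.

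Offline, choose $\eta_t\eta_t^T$ with $\eta_t=\xi_{t,j_t}$, and let $V$ be the sum. For at least $m-N$ times $t$ there is a next time $t'>t$ with $j_{t'}=j_t$. For these times $f_t=2^{t-t'}\eta_{t'}-\eta_t$, so
$$f_tf_t^T\preceq2\eta_t\eta_t^T+\tfrac12\eta_{t'}\eta_{t'}^T.$$
Summing shows that $\frac52V$ dominates a projection of rank at least $m-N$. Thus $P^\star\ge\frac27N(N-1)$, and $\operatorname{cr}(\psi)\le49/(6(N-1))$. $\square$

### B Separation of fixed and history-dependent smoothing

We prove Theorem 4. Let $h(u)=u-u^2/2$ on $[0,1]$ and $h(u)=1/2$ for $u\ge1$. The objective will be a perturbation of $h(u_1)+h(u_2)$ of size $\varepsilon$. We find positive constants $b,c_1,C$ such that, for all small $\varepsilon$,
$$
\beta_S(\psi)\ge b+c_1\varepsilon\qquad\text{and}\qquad1/\rho(\psi)\le b+C\varepsilon^2.
$$
These two bounds imply the theorem.

**An extremal path for $h$.** For $b\in(1,2]$, let $w$ solve
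$$w''=w'-bw+b-1,\qquad w(0)=w'(0)=0.$$
With $\omega=\sqrt{b-1/4}$, we have $w'(\tau)=(b-1)e^{\tau/2}\sin(\omega\tau)/\omega$. The first zero of $w''$ is $T=(\pi-\arctan2\omega)/\omega$, and
$$w'(T)=(b-1)e^{T/2}/\sqrt b.$$
This tends to $0$ as $b\downarrow1$, and it exceeds $1$ at $b=2$, where $T>1$. Fix $b$ with $w'(T)=1$. The differential equation then gives $w(T)=1$. For $\tau\ge T$, redefine $w(\tau)=1+\tau-T$.

The function $y=1-w'$ satisfies $y-y'=b\,h'(w)$ on $[0,\infty)$. Multiplying by $w'$ and integrating gives
$$
\int_0^\tau yw'+\tfrac12w'(\tau)^2=b\,h(w(\tau)).\tag{10}
$$
Since $h(w')=yw'+\frac12(w')^2$, integrating (10) against $e^{-\tau}$ gives
$$
\int_0^\infty e^{-\tau}h(w')\,d\tau=b\int_0^\infty e^{-\tau}h(w)\,d\tau.\tag{11}
$$

**Three thresholds.** For $a\in(0,1)$, define $\sigma(a)$ and $\gamma(a)$ by $w(\sigma(a))=a=w'(\gamma(a))$. Both are increasing analytic bijections from $(0,1)$ to $(0,T)$. Put $s=\sigma-\gamma$, so that $s(0+)=0$. Identity (11) can be written as
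$$
\int_0^1h'(a)\,e^{-\gamma(a)}\big(1-be^{-s(a)}\big)\,da=0.
$$
The integrand is negative near $0$, so $s>\log b$ somewhere. Let $a^*=\inf\{a:s(a)>\log b\}>0$.

By analyticity, $s>\log b$ on an interval immediately to the right of $a^*$, and $s<\log b$ on a dense subset of $(0,a^*)$. Moreover, $\sigma$ maps $(0,a^*)$ onto $(0,\gamma(a^*)+\log b)$. We can therefore choose $a_0<a^*<a_1<a_2<1$ with
$$
s(a_0)<\log b,\qquad s(a_1),\,s(a_2)>\log b,\qquad\gamma(a_1)<\sigma(a_0)<\gamma(a_2).
$$

Let $\kappa_j$ be a smooth nondecreasing function that rises from $0$ to $1$ within a small neighborhood of $a_j$. For small enough neighborhoods, there are $\gamma_j,\sigma_j\in(0,T)$, close to $\gamma(a_j),\sigma(a_j)$, with the following properties.

1. $\kappa_j(w'(\tau))\ge\mathbf 1\{\tau\ge\gamma_j\}$ and $\kappa_j(w(\tau))\le\mathbf 1\{\tau\ge\sigma_j\}$ for $j=0,1,2$.
2. $\gamma_1<\sigma_0<\gamma_2$, and $\sigma_j-\gamma_j>\log b$ for $j=1,2$.
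3. On some interval $\Lambda\subset(\sigma(a_0),\gamma(a_2))$ of positive length, $\kappa_2(w')=0$ and $\kappa_0(w)=\kappa_0(w')=1$.
4. The function $Q_0=\kappa_0(w')^2-b\,\kappa_0(w)^2$ satisfies $c_0:=-\int_0^\infty e^{-\tau}Q_0\,d\tau>0$.

Property 4 holds because $c_0$ is close to $be^{-\sigma(a_0)}-e^{-\gamma(a_0)}>0$.

**The objective.** Fix $c>0$ with $1-c>be^{\gamma_j-\sigma_j}$ for $j=1,2$. Fix $M_0>be^{\gamma_2-\sigma_0}$ and put $M=M_0/c$. Define
$$
G(u)=\kappa_0(u_1)\kappa_0(u_2)+M\kappa_1(u_1)\kappa_2(u_2)+M\kappa_2(u_1)\kappa_1(u_2),
$$
$$
\psi(u)=h(u_1)+h(u_2)-\varepsilon G(u).
$$
We have $\partial_1\partial_2G\ge0$, and $\partial_iG$ vanishes unless $u_i$ lies in a fixed compact subset of $(0,1)$. For small $\varepsilon$, the function $\psi$ is therefore $C^1$ and nondecreasing. Off the lines $u_i=1$, its Hessian is negative semidefinite with nonpositive entries. So $\psi$ is admissible and satisfies Assumption 1. Note also that $G=0$ on the axes.

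**Lower bound on $\beta_S$.** Let $(\Phi,\beta)$ be feasible for the design problem. Increasing $\beta$ if necessary, assume $\beta\ge b$. Put
$$f_1(\tau)=\Phi(w,0)+\Phi(0,w),\qquad f_2(\tau)=\Phi(w,w).$$
These functions vanish at $0$, are absolutely continuous on bounded intervals, and grow at most linearly. Below, $f_i'$ denotes the right derivative. Assumption 1 for $\Phi$ gives $f_2'\le f_1'$.

Apply (2) along the two axes and along the diagonal, taking for $v$ the velocity of the path. With $R=2\beta h(w)-2h(w')$ and $Q=G(w',w')-bG(w,w)$, we get
$$
\zeta:=R-f_1+f_1'\ge0,\qquad f_2-f_2'\le R+\varepsilon Q.
$$
Since $\int_0^\infty e^{-\tau}(f_1'-f_1)\,d\tau=0$, identity (11) gives
$$\int_0^\infty e^{-\tau}\zeta\,d\tau=2(\beta-b)\int_0^\infty e^{-\tau}h(w)\,d\tau\le\beta-b.$$

The difference $\Delta=f_1-f_2$ satisfies $\Delta(0)=0$, $\Delta'\ge0$, and $\Delta'-\Delta\le\zeta+\varepsilon Q$. Hence, for every $\tau_*>0$,
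$$
-e^{-\tau_*}(\zeta+\varepsilon Q)(\tau_*)\le e^{-\tau_*}\Delta(\tau_*)\le\int_0^{\tau_*}e^{-\tau}(\zeta+\varepsilon Q)\,d\tau.\tag{12}
$$
Take $\tau_*\in\Lambda$. By property 3, $Q\le Q_0$ on $[0,\tau_*]$, and $Q_0$ is constant on $[\tau_*,\infty)$. Thus
$$\int_0^{\tau_*}e^{-\tau}Q\,d\tau+e^{-\tau_*}Q(\tau_*)\le-c_0.$$
Now (12) gives $\varepsilon c_0\le\beta-b+e^{-\tau_*}\zeta(\tau_*)$. Averaging over $\tau_*\in\Lambda$ yields
$$\varepsilon c_0\le(1+1/|\Lambda|)(\beta-b).$$
This proves $\beta_S(\psi)\ge b+c_1\varepsilon$.

**Prices that depend on the past.** Define
$$
\begin{aligned}
r_0(\tau)&=M_0\mathbf 1\{\tau\ge\gamma_2\}-b\,\mathbf 1\{\tau\ge\sigma_0\}&&\text{for }\tau\ge\gamma_1,\\
r_j(\tau)&=M\big(1-c-b\,\mathbf 1\{\tau\ge\sigma_j\}\big)&&\text{for }\tau\ge\gamma_j,\quad j=1,2.
\end{aligned}
$$
Each $r_j$ is nonnegative near the left endpoint $\theta$ of its domain, is constant from some point before $T$, and has $\int_\theta^\infty e^{-\tau}r_j\,d\tau>0$. So there is a smooth $\tilde r_j\le r_j$ that vanishes near $\theta$, is constant from some point before $T$, and has $\int_\theta^\infty e^{-\tau}\tilde r_j\,d\tau=0$. To obtain it, approximate $r_j$ from below and subtract a bump function.

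Extend $\tilde r_j$ by zero to the left. Let $X_j(\tau)=e^\tau\int_\tau^\infty e^{-t}\tilde r_j(t)\,dt$ and $\chi_j=X_j'$. Then $\chi_j$ is smooth with compact support in $(\theta,T)$, and
$$
\int_0^\tau\chi_j-\chi_j(\tau)=\tilde r_j(\tau)\le r_j(\tau)\qquad(\tau\ge\theta).\tag{13}
$$

Consider a nondecreasing piecewise linear path $u$ in $\mathbb R_+^2$ starting at $0$. Give it two clocks $\tau_i=w^{-1}(u_i)$, and monitor the events
$$
E_0=\{\tau_1\ge\gamma_1,\ \tau_2\ge\gamma_1\},\quad 
E_1=\{\tau_1\ge\gamma_1,\ \tau_2\ge\gamma_2\},\quad 
E_2=\{\tau_1\ge\gamma_2,\ \tau_2\ge\gamma_1\}.
$$
When an event first occurs, some clock is exactly at its threshold. Select that coordinate, breaking ties by index. For $E_0$, attach $\chi_0$ to it. For $E_1$ or $E_2$, attach $\chi_j$ to it, where $\gamma_j$ is that coordinate's threshold.

The price of coordinate $i$ is
$$
\pi_i=y(\tau_i)+\varepsilon\delta_i,\qquad\delta_i=\sum_{\chi\text{ attached to }i}\frac{\chi(\tau_i)}{w'(\tau_i)},
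$$
where a term is zero outside the support of its $\chi$. Attaching a function changes neither the current price nor any earlier price. On the supports of the $\chi_j$, both $w'$ and $-y'=w''$ are bounded away from zero. For small $\varepsilon$, the prices are therefore nonnegative and nonincreasing along the path.

**Upper bound on $1/\rho$.** Given a process, put $d_t=\mathbb E[v_t\mid\mathcal F_t]$ and interpolate the partial sums of the $d_t$ linearly. The price vector $\pi^{(t)}$ after step $t$ is $\mathcal F_t$-measurable. Writing $\bar\pi$ for the final price vector,
$$
\mathbb E\langle\bar\pi,V\rangle\le\mathbb E\sum_t\langle\pi^{(t)},v_t\rangle=\mathbb E\sum_t\langle\pi^{(t)},d_t\rangle\le\mathbb E\int\langle\pi,du\rangle.
$$
Hence $\mathbb E\psi(V)\le\mathbb EW$, where
$$
W=\int\langle\pi,du\rangle+\sup_{v\ge0}\big(\psi(v)-\langle\bar\pi,v\rangle\big).
$$
It remains to show that $W\le(b+C\varepsilon^2)\psi(U)$ on every path.

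From now on $\tau_i$ and $\delta_i$ denote final values, and $z_i=w'(\tau_i)$. Since $\bar\pi\ge0$, the supremum may be restricted to $[0,1]^2$. There,
$$
\psi(v)-\langle\bar\pi,v\rangle=\tfrac12|z|^2-\tfrac12|v-z|^2-\varepsilon\big(G(v)+\langle\delta,v\rangle\big).\tag{14}
$$

Suppose first that $E_0$ has not occurred. Then $\delta=0$ and $G(U)=0$. Since $G\ge0$, (10) and (14) give $W\le b\,\psi(U)$.

Suppose now that $E_0$ has occurred. The function $G+\langle\delta,\cdot\rangle$ has a Lipschitz constant independent of the path and of $\varepsilon$. So (14) is at most
$$\tfrac12|z|^2-\varepsilon\big(G(z)+\langle\delta,z\rangle\big)+C'\varepsilon^2$$
for a constant $C'$. By (10) and (13),
$$
W\le b\,\psi(U)+\varepsilon\Xi+C'\varepsilon^2,\qquad
\Xi=bG(U)-G(z)+\sum_{\chi_j\text{ attached to }i}r_j(\tau_i).
$$

To bound $\Xi$, group the three terms of $G$ with $E_0,E_1,E_2$ in order, and use properties 1 and 2.

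- If $E_k$ with $k\in\{1,2\}$ has not occurred, its term of $G(U)$ vanishes, so its group contributes at most $0$.
- If it has occurred, with $\chi_j$ attached to coordinate $i$, its group contributes at most $Mb\,\mathbf 1\{\tau_i\ge\sigma_j\}-M+r_j(\tau_i)=-M_0$.
- If $\chi_0$ is attached to coordinate $i$, the group of $E_0$ contributes at most $b\,\mathbf 1\{\tau_i\ge\sigma_0\}+r_0(\tau_i)=M_0\mathbf 1\{\tau_i\ge\gamma_2\}$. This is positive only if $E_1$ or $E_2$ has occurred.

Thus $\Xi\le0$. Finally, $\psi(U)\ge h(w(\gamma_1))>0$ on $E_0$, so $C'\varepsilon^2\le C\varepsilon^2\psi(U)$ with $C=C'/h(w(\gamma_1))$. This proves $1/\rho(\psi)\le b+C\varepsilon^2$, and with it Theorem 4. $\square$
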